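\documentclass[twocolumn,amsmath,amssymb,pra]{revtex4}
\usepackage{bm}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title{Interference and polarity selection in the cross-talk of matter-wave vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the rate at which two vortices in a double-well Bose-Einstein condensate exchange energy. Simulations have found this cross-talk only for vortices of the same polarity. We show that the restriction is not general. The rate is a sum of two interfering parts: one carried by incompressible flow, which depends on the relative polarity $q=\pm1$, and one carried by sound, which does not. For two circular boxes of radius $R$ joined by a channel it equals $(\hbar/mR^4)(q\lambda^2+\xi^2/2)$, where $\xi$ is the healing length and $\lambda$ is an explicit geometrical length. Opposite vortices therefore decouple at one channel length and exchange energy on both sides of it. These results follow from a small-core expansion of the Gross-Pitaevskii equation. In the limit where sound is absent, we prove that solutions of this equation exchange energy completely for either polarity, below a sharp threshold in amplitude. The same interference controls the driving of a vortex by a precessing obstacle, for which we obtain a time-optimal protocol.
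\end{abstract}
\maketitle

\section{Introduction}

The low-energy dynamics of a quantum fluid involves quantized vortices and sound \cite{Donnelly,Fetter}. An accelerating vortex radiates, and in a trapped Bose-Einstein condensate (BEC) the radiation can return and act on it \cite{Parker2004}. Individual vortices can now be positioned and followed in the laboratory \cite{Freilich,Kwon}, and the sound released by their annihilation has been imaged \cite{Kwon}.

A double-well trap separates the source of a disturbance from its receiver. After related work on dark solitons \cite{Allen}, Parker, Allen, Barenghi and Proukakis \cite{Parker} simulated the Gross-Pitaevskii equation (GPE) with a vortex in each well. Vortices of the same polarity traded energy periodically, whereas those of opposite polarity did not. Likewise, a precessing obstacle drove the distant vortex only when the two rotated in the same sense. The authors identified the missing exchange as an anomaly, and proposed that a vortex cannot absorb sound whose angular momentum is opposite to its own. The exchange periods were obtained numerically.

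Analytic work on vortices and sound has dealt with retardation and inertia in unbounded films \cite{Arovas,Lucas}, and with the splitting of the acoustic modes of a resonator by vortices \cite{Forstner}. More recently, the transfer of circulation between two condensate rings has been explained in terms of acoustic modes \cite{Bland,Chaika}. There it is the vortex itself that changes ring. Closer in form to our problem are magnetic vortices in neighbouring disks, which trade energy through a polarity-dependent dipolar coupling \cite{Shibata,Jung}, but that coupling has no acoustic part. We know of no calculation of the cross-talk rate in a BEC, or of its dependence on polarity.

Here we will show that the exchange period is $\pi/|J_q|$, with
\begin{equation}
J_q=qA-B+C .
\label{main}
\end{equation}
The product of the vortex charges is $q=\pm1$. The coefficients $A$ and $B$ come from incompressible flow and are always positive. The coefficient $C$ comes from sound, and is independent of $q$. Opposite vortices decouple when $C=A+B$, so that the selection rule of Ref.~\cite{Parker} appears as a cancellation which can be tuned away.

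Section II sets up the expansion of the GPE, and Section III applies it to one vortex. In Section IV we derive Eq.~(\ref{main}), evaluate it in closed form for a dumbbell trap and extend it to finite amplitude. These are asymptotic calculations. We then prove a theorem on the full GPE in the limit without sound. Section V treats the obstacle. Section VI compares the theory with the published simulations, Section VII suggests an experiment and Section VIII concludes.

\section{Theoretical framework and trap set-up}

We work at zero temperature in two dimensions and set $\hbar=m=1$, so that
\begin{equation}
i\partial_t\psi=\left(-\tfrac12\nabla^2+V+g|\psi|^2-\mu\right)\psi .
\label{gpe}
\end{equation}
The potential is even in $x$ and in $y$. It forms two wells of size $R$, joined at $x=0$ by a narrow neck. The Thomas-Fermi density $n_0=(\mu-V)/g$ fills a simply connected region, each half of which has area $S$. The wells may otherwise have any shape and profile, and box traps are included.

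Vortex 1 is in the right-hand well and vortex 2 in the left-hand one. They have charges $q_j=\pm1$, positions ${\bf X}_j$ and equilibria $(\pm X,0)$. We write $n=n_0(X,0)$, $\Gamma=2\pi n$, $c=\sqrt{gn}$ and $\xi=1/c$. The precession frequency $\omega_p$ is of order $R^{-2}$, up to a logarithm in a harmonic well \cite{Svidzinsky}. Our small parameter is $\epsilon=\omega_pR/c\sim\xi/R$, and we do not display logarithms in error estimates.

Put $\psi=\sqrt{n_0+\rho}\,e^{i(\Theta+\phi)}$. The phase $\Theta$ winds by $2\pi q_j$ about ${\bf X}_j$ and obeys $\nabla\cdot(n_0\nabla\Theta)=0$, with no flux through the edge. The single-valued fields $\rho$ and $\phi$ describe sound. Quantum pressure matters only in the cores and at the edge. Elsewhere the Lagrangian of Eq.~(\ref{gpe}) gives
\begin{align}
L={}&-\int n_0\dot\Theta\,d^2r-H\nonumber\\
&-\int\left[\rho({\cal B}+\dot\phi)+\frac{n_0}{2}|\nabla\phi|^2+\frac g2\rho^2\right]d^2r,
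\label{lag}
\end{align}
where ${\cal B}=\dot\Theta+|\nabla\Theta|^2/2$. We have omitted the cubic term $\rho|\nabla\phi|^2/2$ and the Doppler term $\rho\nabla\Theta\cdot\nabla\phi$, to which we return below.

The first line of Eq.~(\ref{lag}) is the usual incompressible theory \cite{Fetter}. Its first term gives the Magnus force, and
\begin{equation}
H=E({\bf X}_1)+E({\bf X}_2)+4\pi^2q\,G({\bf X}_1,{\bf X}_2).
\label{H}
\end{equation}
Here $E$ is the energy of one vortex, including its core. The Green function of the stream function satisfies ${\cal L}G=\delta({\bf r}-{\bf r}')$, with ${\cal L}=-\nabla\cdot n_0^{-1}\nabla$, and vanishes at the edge.

One acoustic degree of freedom is special, namely the number $P$ of atoms moved from left to right. To isolate it, define $\phi_J$ and $\Lambda$ by
\begin{equation}
-\nabla\cdot(n_0\nabla\phi_J)=\frac{\sgn x}{S},\qquad
\Lambda=\int n_0|\nabla\phi_J|^2d^2r,
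\label{phiJ}
\end{equation}
with no flux through the edge, and write
\begin{equation}
\rho=P\,\frac{\sgn x}{S}+\rho',\qquad \phi=\Phi\phi_J+\phi' .
\end{equation}
The primed fields have zero mean on each half. By Eq.~(\ref{phiJ}), this removes the cross terms from the two energies in the second line of Eq.~(\ref{lag}). Eliminating $\Phi=\dot P$ leaves the Josephson oscillator \cite{Smerzi,Gauthier},
\begin{equation}
L_J=\frac\Lambda2\left(\dot P^2-\omega_J^2P^2\right),\qquad
\omega_J^2=\frac{2g}{S\Lambda},
\end{equation}
coupled to the vortices by $-(P/S)\int{\cal B}\sgn x\,d^2r$.

The primed fields describe sound at fixed population of each well, with frequencies of order $c/R$ or higher. They therefore follow the motion adiabatically. If $\Pi$ subtracts the mean on each half, then $\rho'=-\Pi({\cal B}+\dot\Phi\phi_J)/g$, and $L$ gains the term
\begin{equation}
\frac1{2g}\int\left[\Pi({\cal B}+\dot\Phi\phi_J)\right]^2d^2r .
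\label{fast}
\end{equation}
The acoustic coupling that we seek is itself of order $\epsilon^2$, so we must check that Eq.~(\ref{fast}) does not compete with it. It has three kinds of parts.
\begin{itemize}
\item Parts that involve only one vortex, such as its inertia, are the same in both wells. They shift $\omega_p$ but do not couple the vortices.
\item Parts that involve $\Phi$ change the coefficients of the Josephson terms by relative amounts $O(\epsilon^2)$.
\item The remaining parts involve both vortices. The flow $n_0\nabla\Theta$ carries no net current through the neck. Displacing one vortex therefore changes $\Theta$ in the other half by a constant plus a weak evanescent tail. The constant is removed by $\Pi$. The tail is what produces the interaction in $H$, and its contribution to Eq.~(\ref{fast}) is smaller than that interaction by $O(\epsilon^2)$.
\end{itemize}
The constant just mentioned is not reduced by the neck. It acts through $P$, and this is why $P$ must be kept.

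In the Doppler term, the part proportional to $P\Phi$ vanishes, since $\nabla\Theta\cdot\nabla\phi_J$ is odd in $y$. The rest involves the fast fields, and gives relative corrections no larger than the Mach number $O(\epsilon)$. The cores and edge layers give relative corrections that vanish when $\xi$ is small compared with the neck. We drop all of these.

\section{Single vortex}

We first place one vortex in the right-hand well and use the coordinates $s=\delta x$ and $p=q_1\delta y$. Its equilibrium is an energy maximum, near which $H=-\Gamma(\alpha s^2+\beta p^2)/2$ with $\alpha,\beta>0$. Without sound it precesses at $\omega_p=\sqrt{\alpha\beta}$.

A small displacement changes $\Theta$ by a function $\delta\Theta$ that jumps by $2\pi$ across the displacement vector. Since the flows before and after are both divergence-free,
\begin{equation}
-\nabla\cdot(n_0\nabla\delta\Theta)
=\Gamma q_1(\delta y\,\partial_x-\delta x\,\partial_y)\,\delta({\bf r}-{\bf X}_1).
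\label{dipole}
\end{equation}
Multiplying by $\phi_J$ and integrating by parts, we find
\begin{equation}
\frac1S\int\delta\Theta\,\sgn x\,d^2r=-\Gamma up,\qquad
u=\partial_x\phi_J(X,0).
\end{equation}
The other part of ${\cal B}$ contributes through
\begin{equation}
h=\frac1{2\Gamma S}\frac{\partial}{\partial s}\int|\nabla\Theta|^2\sgn x\,d^2r .
\end{equation}
The corresponding $p$ derivative vanishes by reflection in $y$. In a circular well, $h$ vanishes as the neck narrows, because the integral then depends only on the distance of the vortex from the centre.

The quadratic Lagrangian is thus
\begin{equation}
L=\Gamma\left[p\dot s+\frac{\alpha s^2+\beta p^2}{2}+P(u\dot p-hs)\right]+L_J,
\label{L1}
\end{equation}
and the equations of motion are
\begin{gather}
\dot s=-\beta p+u\dot P,\qquad \dot p=\alpha s-hP,\nonumber\\
\Lambda(\ddot P+\omega_J^2P)=\Gamma(u\dot p-hs).
\end{gather}
The term $u\dot P$ is the advection of the vortex by the sound. Solutions of frequency $\Omega$ satisfy
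\begin{multline}
(\omega_p^2-\Omega^2)\left(\omega_J^2+\Gamma uh/\Lambda-\Omega^2\right)\\
=(\Gamma/\Lambda)(u\alpha-h)(\beta h-u\Omega^2).
\end{multline}
The term $\Gamma uh/\Lambda$ is an $O(\epsilon^2)$ relative correction to $\omega_J^2$. For $\Omega$ close to $\omega_p$ we are left with
\begin{equation}
(\omega_p^2-\Omega^2)(\omega_J^2-\Omega^2)=-\kappa^2\omega_p^2,\quad
\kappa^2=\frac{\Gamma(u\alpha-h)^2}{\Lambda\alpha}.
\label{char}
\end{equation}

\subsection{Stable dynamics}

When $|\omega_J-\omega_p|\gg\kappa$, Eq.~(\ref{char}) gives $\Omega=\omega_p+C$, where
\begin{equation}
C=\frac{\kappa^2\omega_p}{2(\omega_J^2-\omega_p^2)}
=\frac{S\Gamma\omega_p}{4g\alpha}\,\frac{(u\alpha-h)^2}{1-\omega_p^2/\omega_J^2}.
\label{C}
\end{equation}
This shift is positive for $\omega_p<\omega_J$ and does not depend on the charge of the vortex. It will turn out to be the coefficient $C$ of Eq.~(\ref{main}).

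\subsection{Unstable dynamics}

Near resonance, Eq.~(\ref{char}) instead gives
\begin{equation}
2\Omega=\omega_p+\omega_J\pm\sqrt{(\omega_J-\omega_p)^2-\kappa^2}.
\label{inst}
\end{equation}
The vortex is unstable for $|\omega_J-\omega_p|<\kappa$, with largest growth rate $\kappa/2$. This is an instance of the known instability that occurs when a negative-energy vortex mode meets a mode of positive energy \cite{Skryabin}. We stay away from this resonance in what follows.

\section{Cross-talk of two vortices}

\subsection{The exchange rate}

With both vortices present we take
\begin{equation}
(s_1,p_1)=(\delta x_1,q_1\delta y_1),\quad
(s_2,p_2)=-(\delta x_2,q_2\delta y_2).
\end{equation}
Each vortex then has the same one-body Lagrangian. Expanding Eq.~(\ref{H}), and noting that $\partial_x\phi_J$ is even in $x$, we obtain
\begin{align}
\frac{L-L_J}{\Gamma}={}&\sum_j\left(p_j\dot s_j+\frac{\alpha s_j^2+\beta p_j^2}{2}\right)\nonumber\\
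&-qK_xs_1s_2+K_yp_1p_2\nonumber\\
&+P\left[u(\dot p_1-\dot p_2)-h(s_1-s_2)\right].
\label{L2}
\end{align}
Mixed $x$-$y$ derivatives of $G$ vanish by reflection in $y$, and
\begin{equation}
K_x=-\frac{4\pi^2}{\Gamma}\partial_{x_1}\partial_{x_2}G,\qquad
K_y=\frac{4\pi^2}{\Gamma}\partial_{y_1}\partial_{y_2}G .
\end{equation}

{\it Both $K_x$ and $K_y$ are strictly positive, for any symmetric density profile and any width of neck.} To prove this for $K_x$, let $\chi({\bf r})$ be $\partial_{x'}G({\bf r},{\bf r}')$ at ${\bf r}'=(X,0)$. Its mirror image $\tilde\chi(x,y)=\chi(-x,y)$ equals $-\partial_{x'}G$ at ${\bf r}'=(-X,0)$. In the left half ${\cal L}\chi=0$, while $\int\chi{\cal L}\tilde\chi\,d^2r=\Gamma K_x/4\pi^2$. Both functions vanish at the edge. On $x=0$ they satisfy $\tilde\chi=\chi$ and $\partial_x\tilde\chi=-\partial_x\chi$. Two applications of Green's identity give
\begin{equation}
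\frac{\Gamma K_x}{4\pi^2}=2\int_{x=0}\frac{\chi\,\partial_x\chi}{n_0}\,dy
=2\int_{x<0}\frac{|\nabla\chi|^2}{n_0}\,d^2r .
\end{equation}
If this were zero, $\chi$ would vanish in the left half. By unique continuation it would then vanish away from $(X,0)$, which is impossible because it is singular there. The argument for $K_y$ is the same, with $\chi=\partial_{y'}G$, whose mirror image carries no minus sign.

Now introduce $s_\pm=(s_1\pm s_2)/\sqrt2$ and $p_\pm=(p_1\pm p_2)/\sqrt2$. Equation~(\ref{L2}) separates, with
\begin{equation}
\alpha_\pm=\alpha\mp qK_x,\qquad \beta_\pm=\beta\pm K_y .
\end{equation}
The $+$ mode does not couple to $P$. The $-$ mode obeys Eq.~(\ref{L1}) with $u$ and $h$ multiplied by $\sqrt2$, so its frequency is shifted by $2C$. For couplings small compared with $\omega_p$ we therefore have
\begin{equation}
\Omega_+=\sqrt{\alpha_+\beta_+},\qquad \Omega_-=\sqrt{\alpha_-\beta_-}+2C .
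\end{equation}
Expanding $J_q=(\Omega_--\Omega_+)/2$ to first order gives Eq.~(\ref{main}), with $C$ from Eq.~(\ref{C}) and
\begin{equation}
A=\frac{K_x}{2}\sqrt{\frac\beta\alpha}>0,\qquad
B=\frac{K_y}{2}\sqrt{\frac\alpha\beta}>0 .
\label{AB}
\end{equation}
The equilibrium and the stiffnesses depend weakly on $q$, but this affects $J_q$ only at second order in the coupling.

If vortex 2 starts at equilibrium, the two modes are excited equally. The precession amplitudes then vary as $|\cos J_qt|$ and $|\sin J_qt|$, and the exchange is complete, with period $\pi/|J_q|$. Equation~(\ref{main}) also gives
\begin{equation}
J_+^2-J_-^2=4A(C-B).
\label{compare}
\end{equation}
We draw three conclusions, valid to first order in the coupling.
\begin{itemize}
\item Without sound, opposite vortices exchange energy at least as fast as like ones, in every symmetric double well.
\item Like vortices are favoured exactly when $C>B$.
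\item When $C=A+B$, opposite vortices have no secular exchange, while like vortices exchange at the rate $J_+=2A$. We call this the dark point.
\end{itemize}

\subsection{Two wells joined by a channel}

In a box trap the incompressible coefficients follow from conformal mapping. Let $f(\zeta)$, with $\zeta=x+iy$, map the box onto the unit disk with $f(0)=0$ and $f'(0)>0$. Then
\begin{equation}
G=\frac{n}{2\pi}\ln\left|\frac{1-f(\zeta_1)\overline{f(\zeta_2)}}{f(\zeta_1)-f(\zeta_2)}\right| .
\label{G}
\end{equation}
With $w=f(X)=-f(-X)$, differentiation gives
\begin{equation}
K_{x,y}=f'(X)^2\left[\frac1{4w^2}\pm\frac1{(1+w^2)^2}\right].
\label{K}
\end{equation}
Up to normalization, the two terms are the Schiffer and Bergman kernels of the box \cite{Gustafsson}.

Consider two disks of radius $R$ joined by a straight channel of width $W$ and length $\ell$. We take $\xi\ll W\ll\ell\lesssim R$. We also require $\ell\xi\ll W^2$, so that the edge layers do not alter the decay of the flow along the channel. In a disk $E=\pi n\ln(1-r^2/R^2)$ up to a constant, and so $\alpha=\beta=\omega_p=R^{-2}$.

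Write $f=(\tau-1)/(\tau+1)$, where $\tau$ maps the box onto the right half-plane. Inside the channel $\tau\simeq e^{\pi\zeta/W}$. Near the right-hand mouth, with $Z=\zeta-\ell/2$, $\tau$ is a multiple of the Schwarz-Christoffel variable $\tilde\tau$ defined by
\begin{equation}
Z=\frac W\pi\left[\sqrt{1+\tilde\tau^2}-\arsinh\frac1{\tilde\tau}\right].
\end{equation}
This gives $\tilde\tau\simeq(2/e)e^{\pi Z/W}$ in the channel and $\tilde\tau\simeq\pi Z/W$ outside it. Matching shows that $\tau\simeq Z/\lambda$ for $W\ll|Z|\ll R$, where
\begin{equation}
\lambda=\frac{2W}{\pi e}\,e^{-\pi\ell/2W}.
\end{equation}
In the disk this continues to the M\"obius map $\tau=Z/[\lambda(1-Z/2R)]$. At the centre $\tau=2R/\lambda$ and $\tau'=4/\lambda$, so $w\simeq1$ and $f'\simeq2\lambda/R^2$. Equations~(\ref{AB}) and (\ref{K}) give $A=\lambda^2/R^4$ and $B\ll A$.

For the sound, Eq.~(\ref{phiJ}) describes a unit current that enters at the mouth and is absorbed uniformly. Up to a constant, its solution in the right-hand disk is
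\begin{equation}
\phi_J=\frac1{\pi n}\left(\ln|Z|-\frac{|Z-R|^2}{4R^2}\right).
\end{equation}
Hence $u=1/(\pi nR)$, while $h=0$ and $S=\pi R^2$. Since $n\Lambda\lesssim R/W$, we have $\omega_p^2/\omega_J^2\lesssim\xi^2/RW\ll1$. Equation~(\ref{C}) becomes $C=\xi^2/2R^4$, which is independent of the channel. Restoring units,
\begin{equation}
\boxed{\;J_q=\frac{\hbar}{mR^4}\left(q\lambda^2+\frac{\xi^2}{2}\right).\;}
\label{dumbbell}
\end{equation}

Like vortices are coupled for every length of channel. Opposite vortices are dark at
\begin{equation}
\ell_*=\frac{2W}{\pi}\ln\frac{2\sqrt2\,W}{\pi e\,\xi},
\label{dark}
\end{equation}
which satisfies our assumptions if, for example, $W=\sqrt{R\xi}$ and $R/\xi\to\infty$. In shorter channels the incompressible flow dominates, and in longer ones the sound does. In both extremes the two polarities exchange energy at the same rate.

Higher-order corrections can move the dark point but cannot remove it. For $q=-1$ the stationary state is even in $x$, and the two modes have opposite parity under this exact symmetry of the GPE. Their frequencies therefore cross when $J_-$ changes sign.

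\subsection{Finite amplitude}

In a circular well the precession frequency at radius $r\ll R$ is $\omega_p+\gamma r^2$, with $\gamma=R^{-4}$ for a box. This dependence matters once $\gamma r^2$ is comparable to $J_q$. Nonlinear corrections to the coupling are smaller by a power of $r/R$. Setting $z_j=s_j+ip_j$ and averaging over the precession, we obtain
\begin{equation}
\dot z_j=i(\omega_p+\gamma|z_j|^2)z_j-iJ_qz_{3-j},
\label{dimer}
\end{equation}
where common frequency shifts are now included in $\omega_p$.

This is the nonlinear dimer, whose solution is known \cite{Kenkre}. Start from $|z_1|=r_0$ and $z_2=0$, and put $D=(|z_1|^2-|z_2|^2)/r_0^2$ and $U=2\,{\rm Re}(z_1\bar z_2)/r_0^2$. Equation~(\ref{dimer}) conserves $|z_1|^2+|z_2|^2$, and gives $U=\gamma r_0^2(D^2-1)/4J_q$ and $\dot D^2=4J_q^2(1-D^2-U^2)$. Thus
\begin{equation}
\frac{|z_{1,2}|^2}{r_0^2}=\frac{1\pm\cn(2J_qt,k)}{2},\qquad
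k=\frac{|\gamma|r_0^2}{4|J_q|}.
\label{cn}
\end{equation}
For $k<1$ the exchange is complete. Its period is $2{\rm K}(k)/|J_q|$, with ${\rm K}$ the complete elliptic integral. For $k>1$ we have $\cn(v,k)=\dn(kv,1/k)$, and at most a fraction $(1-\sqrt{1-k^{-2}})/2$ is transferred.

At finite amplitude the dark point therefore widens into a window. Like vortices exchange completely, and opposite vortices do not, when
\begin{equation}
|A+B-C|<|\gamma|r_0^2/4<|A-B+C| .
\label{window}
\end{equation}

\subsection{Exchange for either polarity in the full GPE}

When sound is negligible, Eq.~(\ref{cn}) can be proved. We model a box by Eq.~(\ref{gpe}) with constant $V$ and Neumann boundary conditions.

We use a theorem of Jerrard and Spirn \cite{JS}, which refines Ref.~\cite{LinXin} (see also the summary in Ref.~\cite{Corso}). Let the box be smooth, bounded and simply connected. Take well-prepared initial data, such as $\sqrt n\,e^{i\Theta}$ multiplied by a core profile at each of finitely many unit vortices, as constructed in Lemma 14 of Ref.~\cite{JS}. Let $\xi\to0$ at fixed $n$. Then the vorticity concentrates at points that move according to the point-vortex Hamiltonian, here Eq.~(\ref{H}), and the current converges to $n\nabla\Theta$. This holds on any finite time interval on which the points stay away from each other and from the wall.

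Let ${\cal D}_\delta$ be a family of such boxes, symmetric in $x$ and $y$. Each consists of two disks of radius $R$ centred at $(\pm x_c,0)$, with $x_c\ge R$ fixed, and a neck of any shape inside $|x|<x_c$, $|y|<\delta$. Define $J_0=f'(x_c)^2/4$.

\medskip
\noindent{\bf Theorem.} {\it Fix $k>0$ and either sign of $q$. For small $\delta$ the two vortices have an equilibrium close to the centres of the disks. Take well-prepared data with vortex 2 at its equilibrium position and vortex 1 displaced by $r_0=2R^2\sqrt{kJ_0}$. Let $r_j(t)$ be the distance of vortex $j$ from its equilibrium position. As $\xi\to0$ and then $\delta\to0$,
\begin{equation}
\frac{r_{1,2}^2(t)}{r_0^2}-\frac{1\pm\cn(2J_0t,k)}{2}\longrightarrow0,
\end{equation}
uniformly for $J_0t$ in any bounded interval.}
\medskip

The threshold for complete exchange is therefore $r_0=2R^2\sqrt{J_0}$ for both polarities. Note that $r_0$ is independent of $\xi$, so the vortices move by many core radii.

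{\it Proof.} By the quoted theorem it is enough to study the point vortices. We proceed in three steps.

(i) Fix ${\bf r}'$ in a compact subset of one disk. As a function of ${\bf r}$ in that disk, $G$ differs from the Green function of the disk by a harmonic function. In the other disk $G$ is itself harmonic. Both harmonic functions are bounded, by comparison with a fixed large disk, and vanish on the circle outside an arc that shrinks with $\delta$. They tend to zero on compact sets, together with all derivatives in both variables.

Up to a constant, $H$ therefore converges smoothly to $\sum_j\pi n\ln(1-r_j^2/R^2)$, which has a nondegenerate maximum at the centres. The implicit function theorem gives a unique critical point nearby. By uniqueness it has the symmetric form $(\pm X,0)$, with $X\to x_c$.

(ii) By Eq.~(\ref{G}), the value of $G$ at the equilibrium is $(n/2\pi)\ln[(1+w^2)/2w]$. This tends to zero, so $w\to1$. The regular part of $G$ at $X$ is $n/2\pi$ times the logarithm of the conformal radius $(1-w^2)/f'(X)$. By step (i) that radius tends to $R$. Koebe's distortion theorem gives $f'(X)/f'(x_c)\to1$.

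It follows that $J_0\to0$ and that $G=O(J_0)$ at the equilibrium. Since $G$ is positive and harmonic in each variable, Harnack's inequality shows that all its derivatives near the equilibrium are also $O(J_0)$. Equation~(\ref{K}) gives $K_x=2J_0+o(J_0)$ and $K_y=o(J_0)$.

(iii) Using the reflection symmetries we can now write
\begin{align}
H={}&H_1(z_1)+H_1(z_2)+\Gamma(qK_xs_1s_2-K_yp_1p_2)\nonumber\\
&+O(J_0|z|^3).
\end{align}
Here $H_1$ tends smoothly to the energy in a single disk. Its Birkhoff normal form is
\begin{equation}
H_1={\rm const}-\Gamma\left(\tfrac12\omega_p|z|^2+\tfrac14\gamma|z|^4\right)+O(|z|^5),
\end{equation}
with $\omega_p\to R^{-2}$ and $\gamma\to R^{-4}$. The energy in a disk is already in normal form, so the area-preserving change of variables tends to the identity. We apply the same change to both vortices and put $z_j=r_0a_je^{i\omega_pt}$. Since $r_0^2=4kR^4J_0$, Hamilton's equations become
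\begin{equation}
\frac{\dot a_j}{J_0}=4ik|a_j|^2a_j-iq\left(a_{3-j}+\bar a_{3-j}e^{-2i\omega_pt}\right)+o(1),
\end{equation}
uniformly for bounded $a_j$.

One integration by parts shows that the oscillating term contributes $O(J_0)$ to $a_j$ over times $O(1/J_0)$. The remaining equation is Eq.~(\ref{dimer}) in scaled form, with $J_q=qJ_0$, and its solutions are bounded. Gronwall's inequality then shows that the $a_j$ stay bounded and approach those solutions, uniformly for bounded $J_0t$. In particular the vortices stay close to the centres, as the quoted theorem requires. Equation~(\ref{cn}) completes the proof. \hfill$\square$

\section{Precessing obstacle}

Let the wells be circular, and replace vortex 2 by a weak, narrow obstacle that displaces $N_{\rm ob}=\int V_{\rm ob}\,d^2r/g$ atoms. Its position ${\bf Y}(t)$, measured from the centre of the left-hand well, describes a circle of radius $r_{\rm ob}\ll R$ at a frequency $\omega_{\rm ob}$ close to $\omega_p$. Let $q_2=+1$ for anticlockwise motion and $q_2=-1$ for clockwise motion.

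By continuity, the obstacle sets up a phase $\theta_{\rm ob}$ with
\begin{equation}
-\nabla\cdot(n_0\nabla\theta_{\rm ob})=N_{\rm ob}\dot{\bf Y}\cdot\nabla\delta({\bf r}-{\bf X}_2)
\end{equation}
to leading order in $r_{\rm ob}/R$, where ${\bf X}_2$ is the centre of the well. As $\dot{\bf Y}=q_2\omega_{\rm ob}(-Y_y,Y_x)$, this is Eq.~(\ref{dipole}) for a vortex of charge $q_2$ displaced by $-(N_{\rm ob}\omega_{\rm ob}/\Gamma){\bf Y}$. The obstacle acts on the other well just as that displacement would. Equation~(\ref{dimer}) becomes
\begin{equation}
\dot z=i(\omega_p+\gamma|z|^2)z+Fe^{i\vartheta(t)},\quad
F=\frac{N_{\rm ob}\omega_pr_{\rm ob}}{\Gamma}|J_q|,
\label{drive}
\end{equation}
with $\dot\vartheta=\omega_{\rm ob}$. Counter-rotating driving therefore fails at the same dark point as opposite-polarity cross-talk, and works away from it.

A drive of fixed frequency, as used in Ref.~\cite{Parker}, has a limited reach. Let $\Delta=\omega_{\rm ob}-\omega_p$. Then Eq.~(\ref{drive}) conserves
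\begin{equation}
\tfrac12\gamma|z|^4-\Delta|z|^2-2F\,{\rm Im}(ze^{-i\vartheta}).
\end{equation}
This quantity is zero on an orbit that reaches the centre. If such an orbit starts at radius $r_0$, the function $m(r)=\gamma r^3/2-\Delta r$ must satisfy $|m(r)|\le2F$ for all $r\le r_0$. But $m(r_0)-2m(r_0/2)=3\gamma r_0^3/8$. Whatever its frequency and phase, the drive can thus centre the vortex only if
\begin{equation}
|\gamma|r_0^3\le16F .
\label{reach}
\end{equation}

The limit is removed by following the changing precession frequency, an idea familiar from autoresonance \cite{Fajans}. Choose the initial phase so that $z(0)=-r_0e^{i\vartheta(0)}$, and set
\begin{equation}
\omega_{\rm ob}(t)=\omega_p+\gamma(r_0-Ft)^2 .
\label{chirp}
\end{equation}
Substitution shows that $z=-(r_0-Ft)e^{i\vartheta}$ solves Eq.~(\ref{drive}). The vortex reaches the centre at $t=r_0/F$, and remains there once the obstacle is stopped. Equation~(\ref{drive}) implies $\big|d|z|/dt\big|\le F$ for every $\vartheta(t)$, so no drive of this strength is faster.

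\section{Discussion}

\subsection{Comparison with simulations}

The main example of Ref.~\cite{Parker} has two harmonic wells with $R^2=200\xi^2$, $x_c=\sqrt{0.6}\,R$, $\omega_p\simeq0.0234\,c/\xi$ and $r_0=4\xi$. Its neck is wide and its cores are not very small. It lies outside our asymptotic regime, and what follows is only a rough estimate, with no fitted parameter.

For $A$ and $B$ we use a uniform fluid with the same outline. Two overlapping disks are mapped by
\begin{equation}
f(\zeta)=\tan\left[\frac{\pi}{2\eta}\arctan\frac\zeta b\right],
\label{lens}
\end{equation}
where $b=\sqrt{R^2-x_c^2}$ and $\cos\eta=-x_c/R$. Taking $X=x_c$ and $\alpha=\beta$, we find $A-B\simeq0.16/R^2$ and $A+B\simeq0.20/R^2$.

For $C$ we use the Thomas-Fermi density, with $h=0$ and $\phi_J$ taken to depend on $x$ alone. Integrating Eq.~(\ref{phiJ}) gives
\begin{gather}
S=R^2(\eta-\sin\eta\cos\eta),\qquad u=\frac{3\pi R}{8Sn},\nonumber\\
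\Lambda=\frac{3R^4}{4S^2n}\left(\eta+\sin\eta\cos\eta-2\eta^2\cot\eta\right).
\end{gather}
Hence $\omega_J\simeq2.1\,\omega_p$ and $C\simeq0.11/R^2$. The two contributions to the cross-talk are of comparable size, as interference requires.

The resulting rates are $J_+\approx1.3\times10^{-3}c/\xi$ and $J_-\approx-5\times10^{-4}c/\xi$. The first gives a period of about $2300\,\xi/c$, against the reported $2000\,\xi/c$. With $\gamma\approx\omega_p/R^2$, the threshold $\gamma r_0^2/4$ is about $5\times10^{-4}c/\xi$. Like vortices lie well within the range of complete exchange, and opposite vortices lie at its limit. The estimate is too crude to establish the nearly total suppression that was reported. That would need a smaller $A+B$, which the low density in the neck makes plausible.

The obstacle of Ref.~\cite{Parker} has $N_{\rm ob}\omega_p/\Gamma\approx0.05$, which accounts for its being a much weaker source than a vortex. We estimate $r_0/F\approx1.6\times10^4\,\xi/c$, against reported driving times of about $10^4\,\xi/c$.

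\subsection{The role of sound}

Equation~(\ref{compare}) supports the view of Ref.~\cite{Parker} that sound matters. At weak coupling, incompressible flow alone cannot favour like vortices. The mechanism is different from the one proposed there, however. The relevant sound is a standing oscillation between the wells, and it couples equally to both polarities. Polarity enters only through the incompressible term with which the sound interferes.

The preference can even be reversed. For two shallow circular dimples a large distance $d$ apart in a broad uniform condensate, $G$ is the free-space logarithm to leading order. Then $K_x=K_y=d^{-2}$, and in the incompressible limit $J_+=0$ while $J_-=-d^{-2}$.

Raising the barrier lowers $\omega_J$ until it meets $\omega_p$. The instability of Eq.~(\ref{inst}) may therefore be related to the loss of vortices seen in Ref.~\cite{Parker} for barrier heights near $\mu$. We have not derived that strongly nonlinear behaviour.

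\section{Proposed experimental realization}

Dumbbell-shaped boxes have been made with projected light \cite{Gauthier}, and optical tweezers can place vortices of a chosen sign \cite{Kwon}. The simplest test uses two slightly overlapping disks with an opening of half-width $b$. For $b\ll R$, Eq.~(\ref{lens}) gives $f'(x_c)\simeq b/R^2$, so that $\lambda=b/2$. If also $b\gg\xi$, either polarity should exchange completely for $r_0<b$, with the small-amplitude period
\begin{equation}
T=\frac{4\pi mR^4}{\hbar b^2}.
\end{equation}
For $^{23}$Na with $R=8\,\mu$m and $b=3\,\mu$m, these leading-order expressions give $T\approx2$~s and a precession period of $0.15$~s. At $\xi=0.7\,\mu$m the ratio $C/A$ is about $0.1$. Vortex lifetimes of several seconds have been observed \cite{Rosenbusch}, and the positions could be followed by repeated imaging \cite{Freilich}.

The dark point of Eq.~(\ref{dark}) is harder to reach, since there $J_+=\hbar\xi^2/mR^4$ is very small. Harmonic wells are more favourable, because $C$ grows as $\omega_p^2$. At fixed Thomas-Fermi shape, $C$ scales roughly as $\xi^2$, while $A$ and $B$ change little. Varying $\mu/\hbar\omega$, where $\omega$ is the trap frequency, should therefore carry $J_-$ through zero. We expect opposite-polarity exchange to reappear at small amplitude on both sides of that point.

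\section{Conclusion}

We have obtained the rate of vortex cross-talk in a weakly linked double well, together with its dependence on polarity and amplitude. Incompressible flow and sound provide two paths between the vortices. They can cancel for opposite polarity, and we have located the cancellation in closed form for a dumbbell trap. The same rate sets the response to a precessing obstacle, and leads to a drive that centres a vortex in the shortest possible time.

For box traps with small cores we have proved that the GPE itself exchanges energy completely between vortices of either polarity. The absence of opposite-polarity cross-talk in earlier simulations is thus a property of particular traps. The acoustic term and the dark point rest on an asymptotic expansion, and a direct numerical or experimental test of the sign change of $J_-$ remains to be made.

\begin{thebibliography}{99}
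\bibitem{Donnelly} R. J. Donnelly, {\it Quantized Vortices in Helium II} (Cambridge University Press, 1991).
\bibitem{Fetter} A. L. Fetter, Rev. Mod. Phys. {\bf 81}, 647 (2009).
\bibitem{Parker2004} N. G. Parker, N. P. Proukakis, C. F. Barenghi and C. S. Adams, Phys. Rev. Lett. {\bf 92}, 160403 (2004).
\bibitem{Freilich} D. V. Freilich {\it et al.}, Science {\bf 329}, 1182 (2010).
\bibitem{Kwon} W. J. Kwon {\it et al.}, Nature {\bf 600}, 64 (2021).
\bibitem{Allen} A. J. Allen, D. P. Jackson, C. F. Barenghi and N. P. Proukakis, Phys. Rev. A {\bf 83}, 013613 (2011).
\bibitem{Parker} N. G. Parker, A. J. Allen, C. F. Barenghi and N. P. Proukakis, Phys. Rev. A {\bf 86}, 013631 (2012); arXiv:1109.0039.
\bibitem{Arovas} D. P. Arovas and J. A. Freire, Phys. Rev. B {\bf 55}, 1068 (1997).
\bibitem{Lucas} A. Lucas and P. Sur\'owka, Phys. Rev. A {\bf 90}, 053617 (2014).
\bibitem{Forstner} S. Forstner {\it et al.}, New J. Phys. {\bf 21}, 053029 (2019).
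\bibitem{Bland} T. Bland {\it et al.}, Phys. Rev. Research {\bf 4}, 043171 (2022).
\bibitem{Chaika} A. Chaika {\it et al.}, arXiv:2510.26591.
\bibitem{Shibata} J. Shibata, K. Shigeto and Y. Otani, Phys. Rev. B {\bf 67}, 224404 (2003).
\bibitem{Jung} H. Jung {\it et al.}, Sci. Rep. {\bf 1}, 59 (2011); arXiv:1011.6399.
\bibitem{Svidzinsky} A. A. Svidzinsky and A. L. Fetter, Phys. Rev. Lett. {\bf 84}, 5919 (2000).
\bibitem{Smerzi} A. Smerzi, S. Fantoni, S. Giovanazzi and S. R. Shenoy, Phys. Rev. Lett. {\bf 79}, 4950 (1997).
\bibitem{Gauthier} G. Gauthier {\it et al.}, Phys. Rev. Lett. {\bf 123}, 260402 (2019).
\bibitem{Skryabin} D. V. Skryabin, Phys. Rev. A {\bf 63}, 013602 (2000).
\bibitem{Gustafsson} B. Gustafsson, arXiv:2405.19215.
\bibitem{Kenkre} V. M. Kenkre and D. K. Campbell, Phys. Rev. B {\bf 34}, 4959 (1986).
\bibitem{JS} R. L. Jerrard and D. Spirn, Arch. Ration. Mech. Anal. {\bf 190}, 425 (2008), Theorem 1.
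\bibitem{LinXin} F.-H. Lin and J. X. Xin, Commun. Math. Phys. {\bf 200}, 249 (1999).
\bibitem{Corso} T. Carvalho Corso, G. Kemlin, C. Melcher and B. Stamm, arXiv:2404.02133.
\bibitem{Fajans} J. Fajans and L. Friedland, Am. J. Phys. {\bf 69}, 1096 (2001).
\bibitem{Rosenbusch} P. Rosenbusch, V. Bretin and J. Dalibard, Phys. Rev. Lett. {\bf 89}, 200403 (2002).
\end{thebibliography}

\end{document}
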